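\documentclass[12pt]{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The $\alpha$-divergences of a von Neumann algebra]
{A real-variable approach to the $\alpha$-divergences of a von Neumann algebra.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\bf Abstract.}
{\small Jen\v cov\'a proved that Amari's construction of the
$\alpha$-divergence, $-1<\alpha<1$, works on the predual of any von Neumann
algebra and yields a quasi-entropy on the positive cone. We give a short proof
based on the multiplication rules of non-commutative $L_p$-spaces. Powers of
the relative modular operator are identified by uniqueness of positive roots,
without modular groups, cocycles or analytic continuation. The Legendre duality
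then follows from concavity in the exponent, without uniform convexity.}

\section{Introduction}

In Amari's information geometry \cite{amari}, two dual flat connections
determine two affine coordinate systems, related by a Legendre transformation.
The defect in the corresponding Young inequality is called the divergence. For
the $\pm\alpha$-connections on probability densities, it is an $f$-divergence.

For a von Neumann algebra $M$, the coordinates take values in a dual pair of
non-commutative $L_p$-spaces, as proposed by Gibilisco and Isola \cite{giis}.
The main result of Jen\v cov\'a \cite{jen} has two parts. First, these
coordinates on $M_*$ are again related by a Legendre transformation, and so
define a divergence $S_\alpha$. Second, on $M_*^+$ this divergence is a
quasi-entropy in the sense of Petz \cite{petz}. The precise statement is
Theorem \ref{thm:main} below.

In \cite{jen} the two parts are proved by unrelated methods. The first rests on
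uniform convexity and uniform smoothness of the $L_p$-spaces and on Cudia's
results about duality maps. The more general theory of Kostecki
\cite{kostecki} also takes geometric properties of the norm as its input. The
second part uses Connes cocycles, relative modular conjugations and analytic
continuation, with separate computations for $p\ge2$ and $p\le2$. The shortest
alternative known to us goes through the formula
\begin{equation}\label{eq:power}
\Delta_{\varphi,\psi}^{t}\,a h_\psi^{1/2}=h_\varphi^{t}\,a\,h_\psi^{1/2-t},
\qquad a\in M,\quad 0<t<1/2,
\end{equation}
for the densities $h_\varphi,h_\psi$; see \cite{kosaki}, \cite{hiailect} and
\cite[Appendix A]{hiai}. Its usual proof first identifies the imaginary powers
$\Delta^{it}_{\varphi,\psi}$, by means of modular groups and $2\times2$
matrices over $M$, and then continues analytically. For semifinite algebras,
see also \cite{lpw}.

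The purpose of this note is to prove both parts without these tools. Shifting
$t$ by $1/(2n)$ on the right of (\ref{eq:power}) defines a positive operator,
and $n$ such shifts give $\Delta^{1/2}_{\varphi,\psi}$. Uniqueness of positive
roots then yields (\ref{eq:power}), and with it the quasi-entropy formula. The
resulting spectral integrals show that all $\alpha$-divergences on $M_*$ are
comparable. In particular, each is symmetric up to a constant factor, and this
forces the potential to be differentiable. We assume the basic calculus of the
$L_p$-spaces, which the statement and the earlier proofs also presuppose.
Beyond it, the operator theory we need is the spectral theorem and the
elementary facts about self-adjoint extensions of positive operators.

Several ideas are borrowed. Shift operators of this kind are standard in the
moment problem and for symmetric local semigroups \cite{frohlich,klla}. For
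positive functionals, the comparison of divergences by concavity is in
\cite{lieva} and \cite[Lemma 10.1]{jen}. Approximate symmetry in commutative
$L_p$-spaces is due to Kindermann \cite{kind}. The passage from approximate
symmetry to H\"older continuity of the gradient is known from the study of the
Monge--Amp\`ere equation \cite{foma}. None of these results is used in our
proofs.

\section{Non-commutative $L_p$-spaces.}

Let $M$ be an arbitrary von Neumann algebra. We write $e_\varphi$ for the
support of $\varphi\in M_*^+$, and $L_p$, $1\le p\le\infty$, for the
non-commutative $L_p$-spaces, with $L_\infty=M$. We use only the following
rules.

\begin{enumerate}
\item[(L1)] For $p<\infty$, the Banach space $L_p$ consists of the elements
$x=uh_\varphi^{1/p}$, where $\varphi\in M_*^+$, $u\in M$ and $u^*u=e_\varphi$.
The pair $(u,\varphi)$ is unique and $\|x\|_p=\varphi(1)^{1/p}$.

\item[(L2)] There is an isometric involution on each $L_p$ and an associative
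bilinear product $L_p\times L_{p'}\to L_r$, for $1/r=1/p+1/p'\le1$, with
$(xy)^*=y^*x^*$ and $\|xy\|_r\le\|x\|_p\|y\|_{p'}$. The powers of $h_\varphi$
are self-adjoint, $e_\varphi h_\varphi^s=h_\varphi^s$ and
$h_\varphi^sh_\varphi^t=h_\varphi^{s+t}$.

\item[(L3)] There is a linear functional $\tr$ on $L_1$ with
$\tr(ah_\varphi)=\varphi(a)$ for $a\in M$, $\tr x^*=\overline{\tr x}$, and
$\tr(xy)=\tr(yx)$ for $x\in L_p$, $y\in L_q$, $1/p+1/q=1$. We put
$\<x,y\>=\tr(y^*x)$.

\item[(L4)] With this pairing, $L_2$ is a Hilbert space. Left multiplication
and $Jx=x^*$ give the standard form of $M$, in which $\psi\in M_*^+$ is
represented by $\xi_\psi=h_\psi^{1/2}$. In particular,
$\overline{M\xi_\psi}=L_2e_\psi$.
\end{enumerate}

These rules hold in Haagerup's spaces \cite[Chapter II]{terp}. They also hold
in the isomorphic spaces of Araki and Masuda \cite{arma,masuda}, used in
\cite{jen}, where $h_\varphi=\Delta_{\varphi,\phi}$ and $\tr=[\,\cdot\,]_\phi$
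for a reference weight $\phi$. What follows can be read in either model.

Let $\varphi,\psi\in M_*^+$. The relative modular operator \cite{araki77} on
$L_2e_\psi$ is
\begin{equation}\label{eq:tomita}
\Delta_{\varphi,\psi}=T^*\overline T,\qquad\mbox{where}\quad
T(a\xi_\psi)=e_\psi a^*\xi_\varphi,\quad a\in M.
\end{equation}
We denote by $\mu_a$ its spectral measure on $[0,\infty)$ in the vector
$a\xi_\psi$. By definition,
\begin{equation}\label{eq:moments}
\int d\mu_a=\psi(a^*a),\qquad
\int\lambda\,d\mu_a(\lambda)=\varphi(ae_\psi a^*).
\end{equation}
If $g$ is continuous and convex on $[0,\infty)$ and
$g'(\infty)=\lim_{\lambda\to\infty}g(\lambda)/\lambda$ is finite, the
quasi-entropy is
\begin{equation}\label{eq:quasi}
S_g(\varphi,\psi)=\int g\,d\mu_1+g'(\infty)\,\varphi(1-e_\psi).
\end{equation}
The last term is the usual boundary term, see
\cite[Definition 2.1 and Remark 2.7]{hiai}. It vanishes if
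$e_\varphi\le e_\psi$. It is not displayed in \cite{jen}, but the
identification with $S_\alpha$ requires it for general supports, as the case
$\psi=0$ shows.

\section{Dual coordinates and the $\alpha$-divergence.}

Let $\alpha\in(-1,1)$, $p=2/(1-\alpha)$ and $q=2/(1+\alpha)$, so that
$p+q=pq$. For $\omega\in M_*$ with polar decomposition
$\omega(a)=\varphi(au)$, put
$$
\ell_\alpha(\omega)=p\,uh_\varphi^{1/p}.
$$
By (L1), $\ell_\alpha$ is a bijection of $M_*$ onto $L_p$. It serves as a
global chart, and the $\alpha$-connection is the trivial connection in this
chart. The parallel transports of the $\pm\alpha$-connections are the identity
maps of $L_p$ and $L_q$. They preserve the pairing, so these connections are
dual.

The duality map sends $x=\ell_\alpha(\omega)$ to
$\tilde x=\ell_{-\alpha}(\omega)\in L_q$. Its inverse is the duality map of
$L_q$. The potential is $\Psi_p(x)=q\|x/p\|_p^p=q\varphi(1)$, and likewise
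$\Psi_q(\tilde x)=p\varphi(1)$. Thus
\begin{equation}\label{eq:young}
\<x,\tilde x\>=pq\,\varphi(1)=\Psi_p(x)+\Psi_q(\tilde x)
=\|x\|_p\|\tilde x\|_q.
\end{equation}
Together with H\"older's inequality, this shows that
\begin{equation}\label{eq:norming}
\|w\|_q=\max\{\Re\<z,w\>:\ \|z\|_p\le1\},\qquad w\in L_q.
\end{equation}
The divergence of $x,y\in L_p$ is
\begin{equation}\label{eq:D}
\begin{split}
D_p(x,y)&=\Psi_p(x)+\Psi_q(\tilde y)-\Re\<x,\tilde y\>\\
&=\Psi_p(x)-\Psi_p(y)-\Re\<x-y,\tilde y\>.
\end{split}
\end{equation}
It is bounded on bounded sets. Substitution gives
$D_p(x,y)=D_q(\tilde y,\tilde x)$ and the Pythagorean relation
\begin{equation}\label{eq:three}
D_p(x,y)+D_p(y,z)=D_p(x,z)+\Re\<x-y,\tilde z-\tilde y\>.
\end{equation}
Finally, for $\omega_1(a)=\varphi(au)$ and $\omega_2(a)=\psi(av)$ in polar
form, the $\alpha$-divergence is
\begin{equation}\label{eq:S}
\begin{split}
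S_\alpha(\omega_1,\omega_2)&=D_p(\ell_\alpha(\omega_1),\ell_\alpha(\omega_2))\\
&=q\varphi(1)+p\psi(1)-pq\,\Re\<uh_\varphi^{1/p},vh_\psi^{1/q}\>.
\end{split}
\end{equation}
Note that $S_\alpha(\omega_1,\omega_2)=S_{-\alpha}(\omega_2,\omega_1)$.

The next theorem, with the identities just listed, comprises Propositions 5.2,
5.3 and 6.1 of \cite{jen}, as well as Lemma 8.1 there and the quasi-entropy
formula derived from it.

\begin{theorem}[Jen\v cov\'a]\label{thm:main}
Let $\alpha\in(-1,1)$.
\begin{enumerate}
\item[(i)] For all $\varphi,\psi\in M_*^+$, faithful or not, and $u,v\in M$,
$$
\<uh_\varphi^{1/p},vh_\psi^{1/q}\>=
\<\Delta_{\varphi,\psi}^{1/(2p)}\xi_\psi,\,
\Delta_{\varphi,\psi}^{1/(2p)}u^*v\xi_\psi\>.
$$
Moreover, $S_\alpha(\varphi,\psi)=S_{g_p}(\varphi,\psi)$, where
$g_p(\lambda)=p+q\lambda-pq\lambda^{1/p}$.

\item[(ii)] For all $\omega_1,\omega_2\in M_*$,
$$
S_\alpha(\omega_1,\omega_2)\ge
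q\|\omega_1\|+p\|\omega_2\|-pq\|\omega_1\|^{1/p}\|\omega_2\|^{1/q}\ge0,
$$
and $S_\alpha(\omega_1,\omega_2)=0$ if and only if $\omega_1=\omega_2$.

\item[(iii)] $\Psi_p$ is Fr\'echet differentiable, with derivative
$\Re\<\,\cdot\,,\tilde x\>$ at $x$, and
$$
\Psi_q(\tilde x)=\max_{y\in L_p}\,\bigl(\Re\<y,\tilde x\>-\Psi_p(y)\bigr).
$$
The duality map is a homeomorphism of $L_p$ onto $L_q$, uniformly continuous
on bounded sets, and $D_p$ is jointly continuous.
\end{enumerate}
\end{theorem}

We prove one part in each of the next three sections.

\section{The quasi-entropy formula.}

Fix $\varphi,\psi\in M_*^+$ and abbreviate $h=h_\varphi$, $k=h_\psi$,
$e=e_\psi$, $\Delta=\Delta_{\varphi,\psi}$. For $a\in M$ and $0\le t\le1/2$, let
$$
V_t(a)=h^tak^{1/2-t}\in L_2e,
$$
where $h^0$ is read as $1$ and $k^0$ as $e$. By (L4), $V_0(M)=M\xi_\psi$ is
dense in $L_2e$. By (L3), the inner product
\begin{equation}\label{eq:gram}
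\<V_t(a),V_{t'}(b)\>=\tr(b^*h^{t+t'}ak^{1-t-t'})
\end{equation}
depends on $t$ and $t'$ only through their sum.

We recall two facts about a densely defined positive operator $B$ on a Hilbert
space. It has a positive self-adjoint extension (Friedrichs), and it is
essentially self-adjoint if $1+B$ has dense range
\cite[Theorems X.23 and X.26]{resi}.

\begin{prop}\label{prop:power}
$\Delta^ta\xi_\psi=V_t(a)$ for all $a\in M$ and $0<t\le1/2$.
\end{prop}

\begin{proof}
{\it The shifts.} Let $n\ge1$ and $\delta=1/(2n)$. For a finite sum
$\zeta=\sum_iV_{t_i}(a_i)$ with $0\le t_i\le1/2-\delta$, put
$B_n\zeta=\sum_iV_{t_i+\delta}(a_i)$. By (\ref{eq:gram}),
$$
\<B_n\zeta,V_0(b)\>=\<\zeta,V_\delta(b)\>,\qquad
\<B_n\zeta,\zeta\>=\Bigl\|\sum_iV_{t_i+\delta/2}(a_i)\Bigr\|_2^2.
$$
The first equality shows that $B_n\zeta$ depends only on $\zeta$, so $B_n$ is a
densely defined operator on $L_2e$. The second shows that it is positive.

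{\it The case $n=1$.} Suppose that $\zeta\in L_2e$ is orthogonal to the range
of $1+B_1$, and write $\zeta=wh_\rho^{1/2}$ as in (L1). Since
$w^*w=e_\rho$ and $e\zeta^*=\zeta^*$,
\begin{align*}
0=\<V_0(w)+V_{1/2}(w),\zeta\>
&=\tr(h_\rho^{1/2}k^{1/2})+\tr(h_\rho^{1/2}w^*h^{1/2}w)\\
&=\|h_\rho^{1/4}k^{1/4}\|_2^2+\|h^{1/4}wh_\rho^{1/4}\|_2^2.
\end{align*}
Hence $h_\rho^{1/4}k^{1/4}=0$, and so $\zeta k^{1/2}=0$. Then
$\<\zeta,V_0(b)\>=\tr(b^*\zeta k^{1/2})=0$ for all $b$, that is, $\zeta=0$.
Therefore $\overline B_1$ is positive and self-adjoint. The operator $T$ in
(\ref{eq:tomita}) equals $JB_1$, so $\Delta=(\overline B_1)^2$ and
$\overline B_1=\Delta^{1/2}$.

{\it Rational $t$.} Let $A$ be a positive self-adjoint extension of $B_n$. Then
$$
A^jV_0(a)=V_{j\delta}(a),\qquad j=1,\dots,n.
$$
In particular, $A^n$ is a self-adjoint extension of $B_1$, so
$A^n=\Delta^{1/2}$. By uniqueness of positive roots, $A=\Delta^\delta$. This
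proves the assertion for every $t=j/(2n)$.

{\it Continuity.} The function $f(t)=\|V_t(a)\|_2^2$ is bounded by H\"older's
inequality, and (\ref{eq:gram}) gives
$$
\|V_t(a)-V_{t'}(a)\|_2^2=f(t)+f(t')-2f\Bigl(\frac{t+t'}2\Bigr).
$$
So $f$ is bounded and midpoint convex, hence continuous on $(0,1/2)$. By the
same equality, $t\mapsto V_t(a)$ is continuous there. So is
$t\mapsto\Delta^ta\xi_\psi$, by (\ref{eq:moments}) and dominated convergence.
The two functions agree for rational $t$, and therefore for all $t$.
\end{proof}

For $0<s<1$, put $Q_s(a,b)=\tr(b^*h^sak^{1-s})$ and $Q_s(a)=Q_s(a,a)$. By
(\ref{eq:gram}) and Proposition \ref{prop:power},
\begin{equation}\label{eq:Q}
Q_s(a,b)=\<\Delta^{s/2}a\xi_\psi,\Delta^{s/2}b\xi_\psi\>,\qquad
Q_s(a)=\int\lambda^s\,d\mu_a(\lambda).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
By (L3), $\<uh^{1/p},vk^{1/q}\>=Q_{1/p}(1,u^*v)$, so the first assertion is a
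case of (\ref{eq:Q}). By (\ref{eq:moments}) and (\ref{eq:Q}),
$$
\int g_p\,d\mu_1=p\psi(1)+q\varphi(e)-pq\<h^{1/p},k^{1/q}\>.
$$
Since $g_p'(\infty)=q$, adding the boundary term in (\ref{eq:quasi}) gives
(\ref{eq:S}).
\end{proof}

In particular, $S_\alpha$ is determined by the standard form of $M$ and does
not depend on the reference weight.

\section{Comparison of the $\alpha$-divergences.}

\begin{lemma}\label{lemma:compare}
For $\alpha,\beta\in(-1,1)$, we have on $M_*\times M_*$
$$
0\le S_\beta\le
2\max\Bigl\{\frac{1-\alpha}{1-\beta},\frac{1+\alpha}{1+\beta}\Bigr\}\,S_\alpha.
$$
\end{lemma}

\begin{proof}
Let $\omega_1,\omega_2$ be as in (\ref{eq:S}). For $c\in M$ and $0<s<1$, put
$$
N_s(c)=s\varphi(cc^*)+(1-s)\psi(c^*c).
$$
By (\ref{eq:Q}), $Q_s(c)$ is convex in $s$. Since $\lambda^s\le s\lambda+1-s$,
(\ref{eq:moments}) gives $0\le Q_s(c)\le N_s(c)$.

Let $a=(1+u^*v)/2$ and $b=(1-u^*v)/2$. Then $\Re Q_s(1,u^*v)=Q_s(a)-Q_s(b)$.
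For $s=(1-\beta)/2$, formula (\ref{eq:S}) therefore reads
$$
s(1-s)S_\beta(\omega_1,\omega_2)=F(s)+Q_s(b),\qquad F(s):=N_s(1)-Q_s(a).
$$
By the parallelogram law and $\|u^*v\|\le1$,
$$
Q_s(a)+Q_s(b)=\tfrac12\bigl(Q_s(1)+Q_s(u^*v)\bigr)\le N_s(1).
$$
This says that $0\le Q_s(b)\le F(s)$, so
$$
F(s)\le s(1-s)S_\beta(\omega_1,\omega_2)\le2F(s).
$$
Now $F$ is concave and nonnegative on $(0,1)$. Hence $F(s)/s$ is nonincreasing
and $F(s)/(1-s)$ is nondecreasing, which gives
$$
F(s)\le\max\Bigl\{\frac st,\frac{1-s}{1-t}\Bigr\}F(t).
$$
Taking $t=(1-\alpha)/2$ and combining the last two displays proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
The two inequalities are H\"older's inequality, applied in (\ref{eq:S}), and
Young's inequality for numbers. By (\ref{eq:D}), $S_\alpha(\omega,\omega)=0$.
Conversely, if $S_\alpha(\omega_1,\omega_2)=0$, then by Lemma
\ref{lemma:compare}
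$$
\tfrac12\|\ell_0(\omega_1)-\ell_0(\omega_2)\|_2^2=S_0(\omega_1,\omega_2)=0,
$$
and so $\omega_1=\omega_2$.
\end{proof}

The case $\beta=-\alpha$ of the lemma is the approximate symmetry
\begin{equation}\label{eq:sym}
D_p(y,x)\le\kappa D_p(x,y),\qquad\kappa=2\max\{p/q,\,q/p\}.
\end{equation}
The constant is the one obtained for commutative $L_p$-spaces in \cite{kind}.

\section{Legendre duality.}

Define $r>1$ by $2^r=2+1/\kappa$.

\begin{lemma}\label{lemma:doubling}
For each $R>0$ there is a constant $c$ such that
\begin{align}
D_p(y+z,y)&\le c\|z\|_p^r,\label{eq:upper}\\
t\|\tilde x-\tilde y\|_q&\le ct^r+D_p(x,y)\label{eq:lower}
\end{align}
whenever $\|x\|_p,\|y\|_p\le R$, $\|z\|_p\le1$ and $0<t\le1$.
\end{lemma}

\begin{proof}
For arbitrary $y,z\in L_p$, add the relations (\ref{eq:three}) for the triples
$(y+2z,y+z,y)$ and $(y,y+z,y)$. The pairings cancel, and (\ref{eq:sym}) gives
\begin{align*}
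D_p(y+2z,y)&=D_p(y+2z,y+z)+2D_p(y+z,y)+D_p(y,y+z)\\
&\ge2^rD_p(y+z,y).
\end{align*}
Let $c$ be the supremum of $D_p(y+z,y)$ over $\|y\|_p\le R$, $\|z\|_p\le2$. If
$0<\|z\|_p\le1$, choose $n\ge0$ with $1\le2^n\|z\|_p\le2$. Then
$$
D_p(y+z,y)\le2^{-nr}D_p(y+2^nz,y)\le c\|z\|_p^r.
$$
Next, for $\|z\|_p\le t$, relation (\ref{eq:three}) for $(x+z,x,y)$ yields
$$
\Re\<z,\tilde y-\tilde x\>\le D_p(x+z,x)+D_p(x,y)\le ct^r+D_p(x,y).
$$
Maximizing over $z$ and using (\ref{eq:norming}), we obtain (\ref{eq:lower}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (iii)]
By (\ref{eq:D}) and (\ref{eq:upper}),
$$
0\le\Psi_p(x+z)-\Psi_p(x)-\Re\<z,\tilde x\>\le c\|z\|_p^r
$$
for $\|z\|_p\le1$. As $r>1$, this proves differentiability. The formula for
$\Psi_q(\tilde x)$ restates that $D_p(y,x)\ge0$, with equality at $y=x$.

If $\|x\|_p,\|y\|_p\le R$ and $0<\|x-y\|_p\le1$, put $t=\|x-y\|_p$ in
(\ref{eq:lower}) and use (\ref{eq:upper}) to get
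$$
\|\tilde x-\tilde y\|_q\le2c\|x-y\|_p^{r-1}.
$$
So the duality map is uniformly continuous on bounded sets. Exchanging $p$ and
$q$ gives the same for its inverse. Joint continuity of $D_p$ now follows from
(\ref{eq:D}).
\end{proof}

This completes the proof of Theorem \ref{thm:main}. The H\"older exponent $r-1$
is not optimal; for the sharp one, see Ricard \cite{ricard}.

\section{Topologies and projections.}

We finish by showing that the same estimates give the projection theorems of
\cite{jen} and identify the topology defined by the divergence.

\begin{coro}\label{coro:seq}
For bounded sequences $x_n,y_n$ in $L_p$, we have $D_p(x_n,y_n)\to0$ if and
only if $\|x_n-y_n\|_p\to0$.
\end{coro}

\begin{proof}
One direction is (\ref{eq:upper}). For the other, apply (\ref{eq:lower}) in
$L_q$ to $\tilde y_n,\tilde x_n$. This gives
$\|x_n-y_n\|_p\le ct^{r-1}+D_p(x_n,y_n)/t$. Let $n\to\infty$ and then $t\to0$.
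\end{proof}

By Theorem \ref{thm:main} (ii), $x$ stays bounded whenever $y$ and $D_p(x,y)$
do. Hence $S_\alpha(\omega_n,\omega)\to0$ is equivalent to
$\ell_\alpha(\omega_n)\to\ell_\alpha(\omega)$. By Lemma \ref{lemma:compare},
this convergence in $M_*$ does not depend on $\alpha$. On $M_*^+$ it is norm
convergence, because $\varphi\mapsto\xi_\varphi$ is a homeomorphism onto the
natural cone \cite{araki74}.

A $D_p$-projection of $y$ to a set $C\subset L_p$ is a minimizer of
$D_p(\,\cdot\,,y)$ on $C$. This function is convex and continuous, hence weakly
lower semicontinuous. Projections to nonempty weakly compact sets therefore
exist. For closed convex sets, the local compactness assumed in \cite{jen} is
not needed and the projection is norm continuous. This is known, see
\cite{kostecki}, and it can now be proved just as in a Hilbert space.

\begin{prop}
Let $C\subset L_p$ be nonempty and convex, $y\in L_p$ and $x_0\in C$. These
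three conditions are equivalent:
\begin{enumerate}
\item[(i)] $x_0$ is a $D_p$-projection of $y$ to $C$;
\item[(ii)] $\Re\<x-x_0,\tilde y-\tilde x_0\>\le0$ for all $x\in C$;
\item[(iii)] $D_p(x,y)\ge D_p(x,x_0)+D_p(x_0,y)$ for all $x\in C$.
\end{enumerate}
There is at most one such point. If $C$ is closed, it exists and is a norm
continuous function of $y$.
\end{prop}

\begin{proof}
Differentiating at $x_0$ along the segment to $x$ shows that (i) implies (ii).
By (\ref{eq:three}), (ii) is equivalent to (iii). By Theorem
\ref{thm:main} (ii), condition (iii) implies that $x_0$ is the only minimizer.

Let $C$ be closed and $d=\inf_CD_p(\,\cdot\,,y)$. For $x,x'\in C$ with midpoint
$m$, two applications of (\ref{eq:three}) give
\begin{align*}
D_p(x,m)+D_p(x',m)&=D_p(x,y)+D_p(x',y)-2D_p(m,y)\\
&\le D_p(x,y)+D_p(x',y)-2d.
\end{align*}
A minimizing sequence is bounded, so it is Cauchy by this inequality and
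Corollary \ref{coro:seq}. Its limit is the projection $x_0$.

Finally, let $y_n\to y$ and let $x_n$ be the projection of $y_n$. Since
$D_p(x_n,y_n)\le D_p(x_0,y_n)\to d$, the sequence $x_n$ is bounded. As
$D_p(\,\cdot\,,y_n)\to D_p(\,\cdot\,,y)$ uniformly on bounded sets, $x_n$ is a
minimizing sequence for $y$. Hence $x_n\to x_0$.
\end{proof}

The statements about $\alpha$-projections in $M_*$ follow by applying
$\ell_\alpha^{-1}$.

\end{document}
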